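\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\half}{\tfrac12}

\title{Maximizing Nash Social Welfare in 2-Value Instances:\\ A Short Proof of the Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods and additive agents who value each good at $1$ or at $p/q$, where $p>q\ge1$ are coprime integers. Akrami et al.\ proved that an allocation of maximum \emph{Nash social welfare} can be found in polynomial time for $q\le2$, and that the problem is NP-hard for $q\ge3$. Their proof for $q=2$ is long, even after its simplification by Mehlhorn, and they asked for simpler algorithms.

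We give a short proof that handles $q=1$ and $q=2$ together. The algorithm tries all values of two integer parameters. For each choice, it solves one unweighted perfect matching problem and extends the solution greedily. The analysis rests on one exchange between two agents and a parity count.
\end{abstract}

\section{Introduction}

The Nash social welfare (NSW) of an allocation of indivisible goods is the geometric mean of the agents' utilities. It is a standard way to trade fairness against efficiency: Caragiannis et al.~\cite{CKM} show that, under additive valuations, its maximizers are Pareto-optimal and envy-free up to one good. Finding a maximizer is APX-hard, Lee~\cite{Lee}, but takes polynomial time when all values are $0$ or $1$, Barman et al.~\cite{BKV}.

The next case is that of \emph{2-value} instances, in which all values lie in $\{1,s\}$ for a rational $s=p/q>1$ in lowest terms. Amanatidis et al.~\cite{ABF} left its complexity open. Akrami et al.~\cite{ACH} determined it: the problem is tractable if $s$ is an integer or a half-integer and NP-hard otherwise. Most of their paper is devoted to the half-integral case.

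\subsection{Our Contribution}

We reprove this classification in full. Both theorems below are due to Akrami et al.; the first combines their Theorems~1 and~2. Our contribution is a new algorithm and proof for Theorem~\ref{thm:alg}.

\begin{theorem}\label{thm:alg}
For $q\in\{1,2\}$, an allocation of maximum NSW in a 2-value instance can be computed in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:hard}
For all fixed coprime integers $p>q\ge3$, computing an allocation of maximum NSW in a 2-value instance is NP-hard.
\end{theorem}

The only outside result used for Theorem~\ref{thm:alg} is that a maximum-cardinality matching in an undirected graph can be found in polynomial time, Edmonds~\cite{Edm65}. The reduction of~\cite{ACH} for Theorem~\ref{thm:hard} is already short, and we include it for completeness.

\subsection{Our Techniques}

Call a good \emph{heavy} for an agent who values it at $s$, and \emph{light} for that agent otherwise. Once the heavy goods of every agent are fixed, the remaining goods can be handed out greedily. The task is therefore to decide how many heavy goods each agent gets. Algorithm~1 does this in two phases and completes the allocation in a third.

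\begin{figure}[ht]
\hrule\smallskip
\textbf{Algorithm 1} ($n$ agents, $m$ goods). For all $k\in\{0,\dots,\lceil m/n\rceil\}$ and $b\in\{0,\dots,n\}$:
\begin{enumerate}
\item Among the largest assignments of heavy goods with at most $k$ goods per agent, find one in which exactly $b$ agents fall short of $k$ by an odd number. If there is none, skip the pair $(k,b)$.
\item Raise the cap $k$ to $k+1,k+2,\dots,m$. Under each cap, enlarge the assignment by one good at a time, using augmenting paths, for as long as possible.
\item Complete every assignment seen in Phases 1 and 2 by giving the remaining goods, one at a time and counted at value $1$, to a poorest agent.
\end{enumerate}
Return the best candidate over all pairs $(k,b)$.
\smallskip\hrule
\end{figure}

\begin{example}[from \cite{ACH}]
Let $s=3/2$. Two agents agree that two goods are heavy and three are light. For $k=2$ and $b=2$, Phase~1 gives one heavy good to each agent, and the completion has utilities $(7/2,5/2)$. For $k=2$ and $b=0$, it gives both heavy goods to one agent, and the completion has the optimal utilities $(3,3)$. \hfill$\blacksquare$
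\end{example}

\paragraph{Above the threshold, only balance matters.}
Let $x$ be the least utility in an optimal allocation, and let $k=\lfloor(x+\half)/s\rfloor$. An exchange between two agents shows that the heavy goods beyond the first $k$ per agent may be assumed to be spread as evenly as possible (Lemma~\ref{lem:structure}). Phase~2 spreads them in this way.

\paragraph{Below the threshold, only parity matters.}
Every optimal utility is at least $ks-\half$, and two heavy goods are worth a whole number of light ones. So, among agents with at most $k$ heavy goods, light goods can compensate for any even difference in the numbers of heavy goods (Lemma~\ref{lem:parity}). It is then enough to know how many of these agents have each parity. Phase~1 prescribes this count.

\subsection{History of the Problem and Further Related Work}

The cases $q=1$ and $q\ge3$ first appeared in the conference paper~\cite{AAAI}. Mehlhorn~\cite{Meh} shortened the proof for $q=2$ under the restriction that a good which is heavy for someone goes to an agent for whom it is heavy. The journal version~\cite{ACH} incorporates his argument and is the simplest complete proof we know of. It starts from a lexicographically minimal assignment of the heavy goods and improves the poorest bundles repeatedly by parity matchings. Optimality is shown by decomposing the difference from a closest optimum into alternating walks. A separate analysis then lifts the restriction by converting heavy goods into light ones. We fix the parities first and enumerate the parameters instead of tracking them. This removes the improvement loop, the walks, and the conversion analysis.

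Several of our ingredients come from \cite{ACH,Meh}: light goods occur only in bundles of value at most $x+1$; parity links the problem to non-bipartite matching; a heavy good can be traded for at most $\lfloor s\rfloor$ light ones; and light goods can be accounted for by their total number alone. We prove what we need of each. Phase~2 is the polymatroid greedy algorithm of Edmonds~\cite{Edm70}. For integral $s$, Cousins et al.~\cite{CVZ} use path augmentation to maximize NSW even for submodular valuations. The graph in Phase~1 follows the classical gadgets for degree constraints, see Tutte~\cite{Tut} and Cornu\'ejols~\cite{Cor}. Recently, Vu et al.~\cite{VNER} maximized the \emph{minimum} utility in half-integral instances. They also give each agent a bounded number of slots for heavy goods, and they reduce to weighted matching.

\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and proves two standard facts. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

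\section{Preliminaries}\label{sec:prelim}

There are $n$ agents and $m$ goods. Agent $i$ has an additive valuation $v_i$ with $v_i(g)\in\{1,s\}$ for every good $g$. An \emph{allocation} is a partition $A=(A_1,\dots,A_n)$ of the goods, and $\NSW(A)=(\prod_i v_i(A_i))^{1/n}$. We assume $m\ge n$, since otherwise every allocation has NSW zero.

For $h\in\NN^n$ and $c\in\NN$, let $|h|=\sum_i h_i$ be the \emph{size} of $h$, and let $h\wedge c$ be the vector with entries $\min(h_i,c)$. The $i$-th unit vector is $e_i$. Inequalities between vectors are entrywise.

\subsection{Feasible Vectors}

A vector $h\in\NN^n$ is \emph{feasible} if there are disjoint sets of goods $H_1,\dots,H_n$ such that each $H_i$ consists of $h_i$ goods that are heavy for $i$. Lowering entries preserves feasibility. Let
\[ r_c=\max\{\,|h| : h \text{ is feasible and } h_i\le c \text{ for all } i\,\}. \]
Thus $r_m$ is the largest size of any feasible vector.

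Consider a bipartite graph in which copies of each agent are joined to the goods that are heavy for that agent. A maximum matching with $h_i$ copies of agent $i$ decides whether $h$ is feasible and, if so, provides the sets $H_i$. With $c$ copies of every agent, it provides $r_c$.

\begin{lemma}\label{lem:augment}
If $f$ and $h$ are feasible and $|f|<|h|$, then $f+e_i$ is feasible for some $i$ with $f_i<h_i$. In particular, if $f$ is feasible and $|f|<r_c$, then $f+e_i$ is feasible for some $i$ with $f_i<c$.
\end{lemma}

\begin{proof}
Take $m$ copies of each agent. Represent $f$ by a matching that covers the first $f_i$ copies of every agent $i$, and represent $h$ likewise. The second matching is larger, so the symmetric difference contains an augmenting path for the first. One end of this path is a copy of some agent $i$ that only the second matching covers. Hence $f_i<h_i$, and augmenting along the path shows that $f+e_i$ is feasible. For the second statement, let $h$ attain $r_c$.
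\end{proof}

\subsection{Plans}

A \emph{plan} is a pair $(h,\ell)$ of vectors in $\NN^n$ such that $h$ is feasible and $|h|+|\ell|=m$. Its \emph{utilities} are $u_i=sh_i+\ell_i$, and its \emph{product} is $\prod_i u_i$. A plan is \emph{optimal} if its product is maximum.

Every allocation gives a plan with the same utilities: count the heavy and the light goods of each agent. Conversely, a plan gives an allocation in which agent $i$ has value at least $u_i$: hand her $H_i$ and any $\ell_i$ of the goods outside $H_1\cup\dots\cup H_n$. \emph{It therefore suffices to compute an optimal plan.} Since $m\ge n$, all utilities of an optimal plan are positive.

Moving an amount $\delta$ of utility from agent $j$ to agent $i$ changes $u_iu_j$ by $\delta(u_j-u_i-\delta)$. Hence
\begin{equation}\label{eq:transfer}
(u_i+\delta)(u_j-\delta)\ge u_iu_j \qquad\text{if } 0\le\delta\le u_j-u_i,
\end{equation}
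and the inequality is strict if $0<\delta<u_j-u_i$.

The \emph{greedy completion} of a feasible vector $h$ is the following plan. Start with $\ell=0$, and $m-|h|$ times add one to $\ell_i$ for an agent $i$ whose current utility is smallest.

\begin{lemma}\label{lem:greedy}
The greedy completion of $h$ has maximum product among the plans with first component $h$.
\end{lemma}

\begin{proof}
Let $(h,\ell)$ be the greedy completion. Among the best plans with first component $h$, choose $(h,\ell^*)$ to minimize $\sum_i|\ell_i-\ell^*_i|$. Denote the utilities by $u$ and $u^*$. If $\ell\ne\ell^*$, there are $i,j$ with $\ell^*_i<\ell_i$ and $\ell^*_j>\ell_j$. Agent $i$ was poorest just before her last greedy increment, so $u^*_i\le u_i-1\le u_j\le u^*_j-1$. By~\eqref{eq:transfer}, replacing $\ell^*$ by $\ell^*+e_i-e_j$ does not lower the product. The new vector is closer to $\ell$, a contradiction.
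\end{proof}

\section{Integral and Half-Integral Instances}\label{sec:alg}

Throughout this section, $2s$ is an integer. All utilities are then multiples of $\half$.

\subsection{Properties of an Optimal Plan}

\begin{definition}
Let $h$ be feasible and $k\in\NN$. We call $h$ \emph{$k$-balanced} if $|h|\ge r_k$ and
\[ |h\wedge c|=\min(|h|,r_c)\qquad\text{for all integers } c\ge k. \]
Agent $i$ is \emph{$k$-odd} in $h$ if $k-h_i$ is positive and odd.
\end{definition}

Note that $|h\wedge c|\le\min(|h|,r_c)$ holds for every feasible $h$, and that $h$ and $h\wedge k$ have the same $k$-odd agents.

\begin{lemma}\label{lem:structure}
There are an optimal plan $(h,\ell)$ and an integer $k$ with $0\le k\le\lceil m/n\rceil$ such that $h$ is $k$-balanced and all utilities are at least $ks-\half$.
\end{lemma}

\begin{proof}
Among the optimal plans, choose $(h,\ell)$ to minimize $\sum_i h_i^2$. Let $x$ be its least utility, and let $k=\lfloor(x+\half)/s\rfloor$. As $x$ and $s$ are multiples of $\half$,
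\begin{equation}\label{eq:k}
ks-\half\le x \qquad\text{and}\qquad x+1\le(k+1)s.
\end{equation}
Also $x\le sm/n$, so $k<m/n+1$ and hence $k\le\lceil m/n\rceil$. It remains to prove that $h$ is $k$-balanced.

\begin{claim}\label{cl:exchange}
If $h_j>k$ and $h_j\ge h_i+2$, then $h+e_i-e_j$ is not feasible.
\end{claim}

\begin{proof}
Suppose it is feasible. We first arrange that $u_i<u_j$. If $\ell_i=0$, this holds because $h_i<h_j$. If $\ell_i>0$, then $u_i\le x+1$, since otherwise passing one unit of $\ell_i$ to an agent of utility $x$ would raise the product. By~\eqref{eq:k}, $u_j\ge(k+1)s\ge x+1$. So $u_i<u_j$ unless both equal $x+1$. In that case, pass one unit of $\ell_i$ to an agent of utility $x$. This swaps two utilities and leaves $h$ unchanged, and afterwards $u_i=x<u_j$.

Now let $d=\min(\ell_i,\lfloor s\rfloor)$, and consider the plan
\[ (h+e_i-e_j,\ \ell-de_i+de_j). \]
It moves the amount $\delta=s-d\ge0$ of utility from $j$ to $i$. If $d=\lfloor s\rfloor$, then $\delta\le\half\le u_j-u_i$. If $d=\ell_i$, then $u_i+\delta=s(h_i+1)\le u_j$. In both cases, \eqref{eq:transfer} shows that the new plan is optimal. Since $h_j\ge h_i+2$, its sum of squares is smaller, contrary to the choice of $h$.
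\end{proof}

Suppose that $|h\wedge c|<\min(|h|,r_c)$ for some $c\ge k$. By Lemma~\ref{lem:augment}, $f=(h\wedge c)+e_i$ is feasible for some $i$ with $h_i<c$. We have $|f|\le|h|$. Apply Lemma~\ref{lem:augment} to $f$ and $h$ repeatedly until $|f|=|h|$. Each step raises an entry of $f$ that is below the corresponding entry of $h$. The result is thus a feasible vector with
\[ (h\wedge c)+e_i\le f\le h+e_i. \]
The upper bound and $|f|=|h|$ give $f=h+e_i-e_j$ for some $j$. The lower bound then gives $h_j>c$. So $h_j>k$ and $h_j\ge h_i+2$, contradicting Claim~\ref{cl:exchange}.

Finally, suppose that $|h|<r_k$. By Lemma~\ref{lem:augment}, $h+e_i$ is feasible for some $i$ with $h_i<k$. By~\eqref{eq:k}, $sh_i\le ks-s<x$, so $\ell_i>0$. Then $(h+e_i,\ell-e_i)$ is a plan with a larger product, a contradiction.
\end{proof}

The next lemma says that we need not find $h$ itself. It is enough to match three numbers: the threshold, the size, and the number of odd agents.

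\begin{lemma}\label{lem:parity}
Let $(h,\ell)$ and $k$ be as in Lemma~\ref{lem:structure}. Let $f$ be a $k$-balanced vector with the same size and the same number of $k$-odd agents as $h$. Then the greedy completion of $f$ is optimal.
\end{lemma}

\begin{proof}
Both vectors are $k$-balanced and $|f|=|h|$, so $|f\wedge c|=|h\wedge c|$ for all $c\ge k$. The number of entries of $f$ that exceed $c$ is $|f\wedge(c+1)|-|f\wedge c|$, and likewise for $h$. Hence $f$ and $h$ have the same multiset of entries larger than $k$. They therefore have equally many entries that are at most $k$. By assumption, equally many of those differ from $k$ in parity. So there is a permutation $\pi$ of the agents such that, for every $i$,
\[ f_i=h_{\pi(i)} \qquad\text{or}\qquad f_i\le k\ \text{ and }\ f_i\equiv h_{\pi(i)}\pmod 2. \]
Let $u$ be the utility vector of $(h,\ell)$, and put
\[ \ell'_i=u_{\pi(i)}-sf_i=\ell_{\pi(i)}+s\,(h_{\pi(i)}-f_i). \]
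This is an integer, because $h_{\pi(i)}-f_i$ is even and $2s$ is an integer. In the first case, $\ell'_i=\ell_{\pi(i)}\ge0$. In the second case, $\ell'_i\ge(ks-\half)-ks=-\half$, and so $\ell'_i\ge0$ by integrality. Summing over $i$ gives $|\ell'|=|\ell|$. Thus $(f,\ell')$ is a plan whose utilities are a permutation of $u$. It is optimal, and by Lemma~\ref{lem:greedy} so is the greedy completion of $f$.
\end{proof}

\subsection{Algorithm}

We now spell out Algorithm~1 for one pair $(k,b)$.

\subsubsection{Phase 1: Fixing the Parities}

A \emph{$(k,b)$-start} is a feasible vector of size $r_k$ whose entries are at most $k$ and in which exactly $b$ agents are $k$-odd. Phase~1 looks for one.

\begin{lemma}\label{lem:start}
One perfect matching computation finds a $(k,b)$-start or shows that none exists.
\end{lemma}

\begin{proof}
Build a graph on the following vertices: the $m$ goods, $k$ \emph{slots} for each agent, $m-r_k$ \emph{discard vertices}, and $b$ \emph{parity vertices}. Join
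\begin{itemize}
\item each slot of agent $i$ to all other slots of $i$ and to all goods that are heavy for $i$,
\item each discard vertex to all goods, and
\item each parity vertex to the first slot of every agent (to nothing if $k=0$).
\end{itemize}

Given a perfect matching, let $f_i\le k$ be the number of goods matched to slots of $i$. Then $f$ is feasible, and $|f|=r_k$ because the discard vertices take $m-r_k$ goods. The other $k-f_i$ slots of $i$ are matched among themselves, except that the first slot may be matched to a parity vertex. So $k-f_i$ is odd exactly when this exception occurs, and it occurs for $b$ agents. Hence $f$ is a $(k,b)$-start.

Conversely, let $f$ be a $(k,b)$-start with sets $H_1,\dots,H_n$. Match the first slots of the $b$ agents that are $k$-odd to the parity vertices. Match each $H_i$ to free slots of $i$, and match the other $m-r_k$ goods to the discard vertices. Every agent has an even number of slots left, and we pair them up. This is a perfect matching.
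\end{proof}

\subsubsection{Phase 2: Raising the Cap}

Let $f$ be the start found in Phase~1. Phase~2 runs in rounds $c=k+1,\dots,m$. In round $c$, as long as $f+e_i$ is feasible for some $i$ with $f_i<c$, it replaces $f$ by $f+e_i$ for one such $i$. We regard Phase~1 as round $k$. The start and all later values of $f$ are called \emph{visited}.

\begin{lemma}\label{lem:visited}
Every visited vector is $k$-balanced and has exactly $b$ agents that are $k$-odd. Every size from $r_k$ to $r_m$ is attained by a visited vector.
\end{lemma}

\begin{proof}
Fix $c$ with $k\le c\le m$. Up to the end of round $c$, all entries of $f$ are at most $c$, so $|f\wedge c|=|f|\le r_c$. At the end of the round, $|f|=r_c$. This holds by the definition of a start if $c=k$, and by Lemma~\ref{lem:augment} otherwise. From then on, $f\wedge c$ stays fixed, since its entries never decrease and its size cannot exceed $r_c$. So $|f\wedge c|=\min(|f|,r_c)$ at all times. For $c>m$, both sides equal $|f|$.

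The case $c=k$ shows that $f\wedge k$ is always the start, so the $k$-odd agents never change. The size grows from $r_k$ to $r_m$ in steps of one.
\end{proof}

\subsubsection{Phase 3: Adding the Remaining Goods}

Phase~3 forms the greedy completion of every visited vector. After all pairs $(k,b)$ have been tried, the algorithm takes a plan of largest product among these completions and turns it into an allocation as in Section~\ref{sec:prelim}.

\subsubsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take $(h,\ell)$ and $k$ from Lemma~\ref{lem:structure}, and let $b$ be the number of $k$-odd agents in $h$. The algorithm tries the pair $(k,b)$. Since $|h\wedge k|=\min(|h|,r_k)=r_k$, the vector $h\wedge k$ is a $(k,b)$-start, so Phase~1 finds some start. As $r_k\le|h|\le r_m$, Lemma~\ref{lem:visited} shows that some visited vector $f$ is $k$-balanced, has size $|h|$, and has $b$ agents that are $k$-odd. By Lemma~\ref{lem:parity}, the greedy completion of $f$ is an optimal plan. Hence the output has maximum NSW.

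There are $(\lceil m/n\rceil+1)(n+1)=O(m)$ pairs $(k,b)$. For each of them, Phase~1 computes $r_k$ and solves a perfect matching problem on at most $2m+nk+n\le5m$ vertices. Phase~2 has at most $m$ rounds and at most $m$ increments, so it makes $O(nm)$ feasibility tests. Phase~3 computes at most $m+1$ greedy completions. The products, multiplied by $2^n$, are integers of at most $(2sm)^n$. The running time is thus polynomial in $n$, $m$, and $\log s$.
\end{proof}

\section{NP-Hardness when $q\ge3$}\label{sec:hard}

We follow the reduction of Akrami et al.~\cite{ACH}. The source problem has a set $V$ of $qt$ vertices and a family $E$ of $n\ge t$ edges, each a $q$-element subset of $V$. It asks for a \emph{perfect matching}, that is, $t$ edges that partition $V$. For $q=3$ this contains 3-dimensional matching, which is NP-hard, Karp~\cite{Karp}. For $q>3$, take an instance of 3-dimensional matching, give each vertex of the third class $q-3$ new twins, and add these twins to every edge that contains the vertex. So the problem is NP-hard for every fixed $q\ge3$.

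\paragraph{Transformation.}
The agents are the $n$ edges. The goods are the $qt$ vertices and $p(n-t)$ dummies. A good is heavy for an agent exactly if it is a vertex of her edge.

\begin{lemma}\label{lem:hard}
Some allocation has NSW at least $p$ if and only if $(V,E)$ has a perfect matching.
\end{lemma}

\begin{proof}
Given a perfect matching, let each of its edges take its $q$ vertices, and let each other edge take $p$ dummies. Every agent then has value $p$.

Conversely, the values of the agents in any allocation sum to at most $qt\cdot p/q+p(n-t)=pn$. If the NSW is at least $p$, the AM--GM inequality forces every value to equal $p$. The sum is then $pn$, so every vertex goes to an edge that contains it. An agent with $y$ heavy goods has an integral value only if $q$ divides $yp$. As $p$ and $q$ are coprime and $y\le q$, this means $y\in\{0,q\}$. The agents with $y=q$ form a perfect matching.
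\end{proof}

Theorem~\ref{thm:hard} follows from Lemma~\ref{lem:hard}.

\section{Conclusions}

For integral and half-integral $s$, maximizing NSW reduces to $O(m)$ perfect matching problems on $O(m)$ vertices, together with bipartite matching and greedy steps. This answers the request of Akrami et al.~\cite{ACH} for a simpler algorithm. The use of non-bipartite matching is inherent: Lemma~\ref{lem:hard} also holds for $q=2$, where it encodes perfect matching in an arbitrary graph as a half-integral instance.

Two questions remain. Can the pair $(k,b)$ be located with a constant or logarithmic number of matching computations? And can Tutte's condition for the graphs of Lemma~\ref{lem:start} be condensed into the simple certificate of optimality that Akrami et al.\ ask for?

\end{document}
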